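\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-1}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\e}{\varepsilon}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cc}{\mathbf{c}^{T}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Multicritical scaling in the non-degenerate two-mode Dicke model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the stationary quantum state of the open two-mode Dicke model where its self-organization boundary ends. There the friction forces of a red-detuned and a blue-detuned mode cancel, while their quantum noises add. Starting from the Lindblad equation, we prove that in an explicit range of detunings the photon number grows with the atom number as $N^{2/3}$, and at the edge of this range as $N^{3/4}$, in place of the usual $N^{1/2}$. We also obtain the full scaling function. Both laws belong to a hierarchy $N^{(k+1)/(k+2)}$, every member of which is realized with $k+1$ modes.
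\end{abstract}

\maketitle

Atoms that scatter light into a lossy cavity provide a controlled example of a phase transition far from equilibrium \cite{Baumann}. For one cavity mode the critical behavior is that of the open Dicke model. Photon loss supplies both friction and noise, and their ratio acts as a temperature. The photon number diverges with exponent $1$ \cite{Nagy} and is of order $N^{1/2}$ at threshold \cite{DallaTorre}. Sub-Ohmic atomic baths modify these exponents \cite{Lundgren}.

A second mode brings competition, and with it limit cycles \cite{Moodie}. Morales \emph{et al.}\ \cite{Morales} coupled a condensate to two non-degenerate polarization modes. They derived the phase boundary in mean-field theory by adiabatic elimination, and found that a blue-detuned mode delays or forbids self-organization. They also pointed to multicritical scaling as an open question for competing orders. Recently, Lee \cite{Lee} showed that the threshold of a two-mode Dicke model can coincide with an exceptional point, where Gaussian theory gives a photon exponent $2$. The finite-size behavior beyond Gaussian theory was left open there. The classical counterpart is a noisy double-zero bifurcation \cite{Wiesenfeld,Sri}. For kinetic spin models near such a point, Guislain and Bertin \cite{GB1,GB2} obtained a rate function $\propto E^{3/2}$, with $E$ an oscillator energy, from a perturbative WKB expansion.

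In this Letter we show that the boundary of Ref.~\cite{Morales} ends at a multicritical point, and we find the exact large-$N$ stationary state around it. We use neither adiabatic elimination nor a factorization of moments. The limit of long times is taken first, so rigorous mean-field results for finite times \cite{Carollo} do not apply. The lowest case of our theorem has the classical form of Refs.~\cite{GB1,GB2} and settles the question of Ref.~\cite{Lee} at weak coupling. The higher cases are, to our knowledge, new classes of critical behavior.

We consider a spin of length $N/2$ and $M$ modes,
\begin{align}
\hat H&=\omega_0\hat J_z+\sum_{i=1}^M\Bigl[-\Delta_i\hat a_i^\dagger\hat a_i+\frac{\lambda_i}{\sqrt N}(\hat a_i+\hat a_i^\dagger)\hat J_x\Bigr],\notag\\
\dot\rho&=-i[\hat H,\rho]+\sum_i\kappa_i\bigl(2\hat a_i\rho\hat a_i^\dagger-\{\hat a_i^\dagger\hat a_i,\rho\}\bigr).
\label{model}
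\end{align}
We assume that $\omega_0,\kappa_i>0$, that $\lambda_i\Delta_i\neq0$, and that the pairs $(\kappa_i,|\Delta_i|)$ are distinct. We write $\Omega_i^2=\Delta_i^2+\kappa_i^2$. The model of Ref.~\cite{Morales} has $M=2$, equal $\kappa_i$ and $\omega_0=\omega_\mathrm{rec}$, and our $\lambda_{1,2}$ are twice its $\lambda_{t,d}$.

The cavity responds to the spin through the function
\begin{equation}
\chi(s)=-\sum_i\frac{\lambda_i^2\Delta_i}{(s+\kappa_i)^2+\Delta_i^2}.
\end{equation}
Adiabatic elimination keeps only $\chi(0)$. It gives the boundary $r\equiv1-\chi(0)/\omega_0=0$ and forbids self-organization for $\chi(0)\le0$. Retardation adds the friction
\begin{equation}
\gamma(\omega)=-\frac{\mathrm{Im}\,\chi(i\omega)}{\omega}=-\sum_i\frac{2\kappa_i\lambda_i^2\Delta_i}{P_i(\omega)}=\sum_{j\ge0}\gamma_j\omega^{2j},
\end{equation}
where $P_i=(\Omega_i^2-\omega^2)^2+4\kappa_i^2\omega^2$. We also need a mass and a noise strength,
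\begin{equation}
m=\frac1{\omega_0}-\frac{\chi''(0)}2,\qquad D=\sum_i\frac{\kappa_i\lambda_i^2}{2\Omega_i^2}.
\end{equation}
Red and blue modes enter $\gamma$ with opposite signs, but they enter $D$ with the same sign.

Perturbations of the normal state grow as $e^{st}$ with $s^2+\omega_0^2-\omega_0\chi(s)=0$. At $r=0$ the left side is $\omega_0\gamma_0s+O(s^2)$ for small $s$ and positive for large $s$. If $\gamma_0<0$ it therefore has a positive root, and the normal state is already unstable. As a boundary of the normal phase, the line $r=0$ thus ends where $\gamma_0$ changes sign. We speak of a \emph{multicritical point of order} $k\ge1$ if
\begin{equation}
r=0,\qquad\gamma_0=\dots=\gamma_{k-1}=0,\qquad\gamma_k>0.
\end{equation}

Such points exist in the model of Ref.~\cite{Morales}. Let $\Delta_1<0<\Delta_2<|\Delta_1|$. Then $\gamma_0$ vanishes at
\begin{equation}
\lambda_2^2/\lambda_1^2=(|\Delta_1|/\Delta_2)\,(\Omega_2/\Omega_1)^4 .
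\label{ratio}
\end{equation}
This happens before the forbidden region begins, since the condition $\chi(0)=0$ has the power $2$ in place of $4$. With Eq.~(\ref{ratio}), and up to a positive factor,
\begin{align}
\gamma(\omega)&\propto\frac{\omega^2\,[\,2\Xi+(\Omega_1^2+\Omega_2^2)\,\omega^2\,]}{P_1P_2},\notag\\
\Xi&=4\kappa^4-(\Delta_1^2-\kappa^2)(\Delta_2^2-\kappa^2).
\label{twomode}
\end{align}
The endpoint has order $1$ for $\Xi>0$ and order $2$ for $\Xi=0$.

Every order occurs if more modes are allowed. Take equal couplings, $\theta_l=(2l-1)\pi/4M$, $\kappa_l=\Omega\sin\theta_l$ and $\Delta_l=(-1)^l\Omega\cos\theta_l$. The identity
\begin{equation}
\sum_{l=1}^M\frac{(-1)^{l-1}\sin2\theta_l}{t^2-2t\cos2\theta_l+1}=\frac{Mt^{M-1}}{1+t^{2M}}
\label{family}
\end{equation}
follows by comparing residues. With $t=\omega^2/\Omega^2$ it shows that $\gamma(\omega)$ is positive for $\omega\neq0$ and that the threshold has order $k=M-1$.

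We describe the state by its Husimi distribution, in which the spin is a unit vector $(x,y,z)$. The parity operation reverses $\hat J_x$, $\hat J_y$ and all $\hat a_i$. Our main result is the following (see supplementary material for the proof).

\smallskip
\noindent\textbf{Theorem.} \emph{Consider a multicritical point of order $k$ at which one of the following holds:}

(i) \emph{$\gamma(\omega)>0$ for all $\omega\neq0$;}

(ii) \emph{$\omega_0$ is below a positive constant that depends only on the $\Delta_i$, $\kappa_i$ and $\lambda_i^2/\omega_0$.}

\noindent\emph{Put $\e=(2/N)^{1/(2k+4)}$. Let the parameters lie within $O(\e^2)$ of this point, with}
\begin{equation}
r=\e^2R,\qquad\gamma_j=\e^{2(k-j)}g_j\quad(j<k)
\label{fields}
\end{equation}
\emph{for fixed real $R$ and $g_j$, and set $g_k=\gamma_k$. In any parity-symmetric stationary state, the Husimi distribution of $X=x/\e$ and $V=-\omega_0y/\e^2$ converges as $N\to\infty$, with all its moments, to the density proportional to $e^{-\Phi(E)}$. Here}
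\begin{align}
E&=\tfrac12mV^2+U(X),\quad U=\omega_0\bigl(\tfrac12RX^2+\tfrac18X^4\bigr),\notag\\
\Phi'(E)&=\frac1D\sum_{j=0}^kg_j\,\overline{\bigl(X^{(j+1)}\bigr)^2}\Big/\,\overline{\dot X^2},
\label{Phi}
\end{align}
\emph{and $\Phi$ is continuous. The bar is the time average over an orbit of $m\ddot X=-U'(X)$ with energy $E$, and $X^{(j)}$ is the $j$th time derivative. All constants are evaluated at the multicritical point. For every integer $p\ge1$,}
\begin{equation}
\langle\hat a_i^{\dagger p}\hat a_i^p\rangle\sim\Bigl[\frac{\lambda_i^2}{2\Omega_i^2}\Bigl(\frac N2\Bigr)^{\frac{k+1}{k+2}}\Bigr]^p\langle X^{2p}\rangle .
\label{photons}
\end{equation}

Condition (i) covers Eq.~(\ref{twomode}) with $\Xi\ge0$, and the family of Eq.~(\ref{family}). The model of Ref.~\cite{Lee} has equal couplings, $\Delta_{1,2}=\mp\Delta$ and $\kappa_1<\kappa_2$. At its exceptional point $\gamma\propto\omega^2[2(\Delta^2+\kappa_1\kappa_2)-\omega^2]/P_1P_2$. This is a point of order $1$, which condition (ii) covers at weak coupling.

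The exponents have a simple origin. At threshold the spin is a quartic oscillator, so amplitude $x$ goes with a frequency of order $x$. The friction $\gamma_k\omega^{2k}$ removes energy at a rate of order $x^{2k+4}$, and quantum noise supplies it at a rate of order $1/N$. The inverse temperature $\Phi'$ depends on the energy, so the state is not a Gibbs state.

At the multicritical point itself, $\Phi=C_kE^{1+k/2}$. With $\vartheta=4\Gamma(\frac34)^2/\Gamma(\frac14)^2$ we find
\begin{gather}
C_1=\frac{3\vartheta\sqrt{8\omega_0}\,\gamma_1}{5mD},\qquad C_2=\frac{9\omega_0\gamma_2}{7m^2D},\notag\\
\langle X^2\rangle=\vartheta\sqrt{\frac8{\omega_0}}\;C_k^{-\frac1{k+2}}\,\frac{\Gamma(\frac5{2k+4})}{\Gamma(\frac3{2k+4})}.
\label{amplitude}
\end{gather}
The constant $C_1$ agrees with the classical coefficient in Ref.~\cite{GB1}. The intensity correlation of each mode tends to the universal value
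\begin{equation}
g^{(2)}(0)=\frac{1}{3\vartheta^2}\,\frac{\Gamma(\frac7{2k+4})\,\Gamma(\frac3{2k+4})}{\Gamma(\frac5{2k+4})^2}.
\label{g2}
\end{equation}
It is $2.060$ for $k=1$ and $2.004$ for $k=2$, whereas a quartic Gibbs weight gives $2.188$. For $R\to\infty$ with $g_{j<k}=0$ the orbits become harmonic and $\langle X^2\rangle\propto R^{-(k+1)}$. The photon number then varies as $r^{-(k+1)}$, which recovers the exponent of Ref.~\cite{Lee} at $k=1$.

For large scaling fields the distribution concentrates at the minimum of $\Phi$, which fixes the phases around the point. Take $k=1$. For $R>0$, the normal state gives way continuously to an oscillating state at $g_0=-\gamma_1\omega_0R/m$. For $R<0$, the self-organized state survives at negative $g_0$. It is then replaced \emph{discontinuously} by an oscillating state while it is still linearly stable, as in the classical model of Ref.~\cite{GB2}. The equal-area rule in Eq.~(\ref{area}) locates the jump.

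These results concern Eq.~(\ref{model}) as $N\to\infty$ at fixed frequencies. They do not address relaxation times, atomic decay, or endpoints with $\Xi<0$. For the mode splitting of Ref.~\cite{Morales}, about $26\kappa$, the range $\Xi\ge0$ means $\Delta_2\lesssim\kappa$, with $\lambda_2/\lambda_1$ of order $10^{-2}$. This ratio is set there by the direction of the magnetic field. However, $x$ is small only for $N\gg Dm^k/(\gamma_k\omega_0^{k+1})$. At $\Delta_2=\kappa/2$ this scale is about $4\times10^5$, close to the atom number of that experiment. Systems with $\omega_0$ comparable to $\kappa$ are better suited to reach the asymptotic regime.

In summary, competition between lossy modes can cancel friction to any order while leaving the noise intact. The self-organization boundary then ends at a point whose finite-size exponents, photon statistics and scaling function follow exactly from the master equation. With two modes this gives the laws $N^{2/3}$ and $N^{3/4}$.

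\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\subsection*{Theory}

Throughout, $\hbar=2/N=\e^{2k+4}$ is an effective Planck constant. A star marks values at the multicritical point. The positive constants $c$ and $C$ do not depend on $N$, and $O(\e^\infty)$ means smaller than every power of $\e$. The normal and inverted states are the \emph{poles} $z=-1$ and $z=1$ with an empty cavity.

\noindent\textbf{Exact phase-space equation.}
Parity-symmetric stationary states exist. Indeed, damping keeps the mean photon number bounded in time, so time averages of a symmetric state have limit points.

Put $\hat{\mathbf s}=\hbar\hat{\mathbf J}$ and $\hat a_i=(\hat q_i+i\hat p_i)/\sqrt{2\hbar}$. The interaction is then $\hat h\hat s_x/\hbar$, with $\hat h=\sum_i\lambda_i\hat q_i$. Let $\mu$ be the Husimi probability measure of the stationary state, in the variables $(x,y,z)$ and $\xi=(q_1,p_1,\dots,q_M,p_M)$.

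We derive its equation as in Ref.~\cite{Altland}. Commutators with $\hat q_i$, $\hat s_x$ and the uncoupled Hamiltonian act on the Husimi function as Poisson brackets. Half the anticommutators with $\hat q_i$ and $\hat s_x$ act as $q_i+\frac\hbar2\partial_{q_i}$ and $x+\frac\hbar2K$. Here $K$ is the gradient field of $x$ on the unit sphere, whose divergence is $-2x$. We use $2[\hat q\hat s_x,\rho]=[\hat q,\{\hat s_x,\rho\}]+\{\hat q,[\hat s_x,\rho]\}$ and integrate by parts. This gives
\begin{equation}
\int\G F\,d\mu=0,\qquad\G=\V+\hbar\D,
\label{stat}
\end{equation}
for every $C^2$ function $F$ that is constant outside a compact set. The vector field $\V$ generates the mean-field flow
\begin{gather}
\dot x=-\omega_0y\equiv v,\qquad\dot y=\omega_0x-hz,\qquad\dot z=hy,\notag\\
\dot\xi=A\xi+\bb x,\qquad h=\cc\xi .
\end{gather}
The blocks are $A_i=\bigl(\begin{smallmatrix}-\kappa_i&-\Delta_i\\ \Delta_i&-\kappa_i\end{smallmatrix}\bigr)$, $\bb_i=(0,-\lambda_i)^T$ and $\mathbf c_i=(\lambda_i,0)^T$, so that $\chi(s)=\cc(A-s)^{-1}\bb$. The remaining operator is
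\begin{align}
\D=\sum_i\Bigl\{&\kappa_i(\partial_{q_i}^2+\partial_{p_i}^2)-\lambda_ix\,\partial_{p_i}\notag\\
&+\tfrac12\lambda_i\bigl[K\partial_{p_i}-(y\partial_z-z\partial_y)\partial_{q_i}\bigr]\Bigr\}.
\label{Dop}
\end{align}
We write $\B(F)=\frac12\D F^2-F\D F$, a quadratic form in $\nabla F$. It is indefinite, so $\G$ does not generate a classical diffusion. We will use only Eq.~(\ref{stat}), the positivity of $\mu$, and one operator inequality.

\noindent\textbf{Slow and fast variables.}
Define
\begin{gather}
\eta=\xi+A^{-1}\bb x,\qquad\zeta=\eta+A^{-2}\bb v,\notag\\
\Pi=v/\omega_0+\cc A^{-1}\eta=mv+\cc A^{-1}\zeta .
\end{gather}
Then $\dot\eta=A\eta+A^{-1}\bb v$ and $h=\cc\eta-\chi(0)x$. With $B=A-\omega_0A^{-2}\bb\cc$, direct differentiation gives the exact equations
\begin{gather}
\dot\Pi=f\equiv-\omega_0rx-\gamma_0v+h(1+z),\notag\\
\dot v=\omega_0(f-\cc\zeta),\qquad\dot\zeta=B\zeta+\omega_0A^{-2}\bb f .
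\label{slowfast}
\end{gather}
At the multicritical point, $\Pi=-y+\sum_i\lambda_i(\Delta_ip_i-\kappa_iq_i)/\Omega_i^2$. At the normal pole, Eq.~(\ref{Dop}) therefore gives
\begin{equation}
\B(\Pi)=\sum_i\Bigl(\frac{\kappa_i\lambda_i^2}{\Omega_i^2}-\frac{\kappa_i\lambda_i^2}{2\Omega_i^2}\Bigr)=D .
\label{noise}
\end{equation}

\noindent\textbf{Linear stability.}
Let $d(s)=\det(s-A)$, and let $B_+$ be the linearization at the inverted pole. At the multicritical point,
\begin{align}
\det(s-B)&=d(s)\,\bigl[1+\omega_0(\chi(0)-\chi(s))/s^2\bigr],\notag\\
\det(s-B_+)&=d(s)\,\bigl[s^2+\omega_0^2+\omega_0\chi(s)\bigr].
\end{align}
We claim that all eigenvalues of $B$ have negative real part. We also claim that $B_+$ has no eigenvalue on the imaginary axis and at least one to its right.

Assume (i). The Kramers--Kronig relation reads $\chi(s)=\frac2\pi\int_0^\infty\omega^2\gamma\,d\omega/(\omega^2+s^2)$ for $\mathrm{Re}\,s>0$. In particular $\chi(0)>0$, so positive friction always allows the threshold to be reached. The first bracket equals $1+\frac{2\omega_0}\pi\int_0^\infty\gamma\,d\omega/(\omega^2+s^2)$. It is positive for real $s\ge0$ and non-real elsewhere in $\mathrm{Re}\,s\ge0$, including at $s=i\omega$, where its imaginary part is $-\omega_0\gamma/\omega$. Along $s=i\omega$ the second bracket starts positive, has negative imaginary part for $\omega>0$, and behaves as $-\omega^2$ at infinity. By the argument principle it has two zeros with $\mathrm{Re}\,s>0$.

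Assume (ii). Then $B=A+O(\omega_0^2)$. The even part of the second bracket has zeros $\pm i\omega_1$ with $\omega_1\simeq\sqrt2\omega_0$. The odd part gives them the real part $\frac12\omega_0\gamma(\omega_1)(1+o(1))>0$. The other eigenvalues of $B_+$ are close to those of $A$.

In both cases $m>0$, because $\det B=\omega_0m\det A$ and both determinants are positive. Hence $(x,\Pi,\zeta)$ are coordinates near the normal pole.

\noindent\textbf{Energy balance.}
Our assumptions on the modes make the equation for $\eta$ controllable by $v$. So there is a linear function $\psi_0$ of $\eta$ such that $\psi_j=\V^j\psi_0$, $0\le j<2M$, are linear coordinates for $\eta$, and $d(\V)\psi_0=v$. Moreover, $\cc\eta=d_1(\V)\psi_0$ with the polynomial $d_1(s)=d(s)[\chi(0)-\chi(s)]/s$.

Up to the derivative of a quadratic form in $\eta$, a product $\psi_a\psi_b$ is zero for odd $a+b$ and equals $(-1)^{(a-b)/2}\psi_{(a+b)/2}^2$ for even $a+b$. This is the standard construction of a storage function \cite{Willems}. It gives a quadratic form $S(\eta)$ with
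\begin{gather}
v\,\cc\eta=\V S+\F,\qquad\F=\sum_jc_j\psi_j^2,\notag\\
\sum_jc_j\omega^{2j}=|d(i\omega)|^2\gamma(\omega).
\label{storage}
\end{gather}
By Eq.~(\ref{fields}), $c_j=d(0)^2\e^{2(k-j)}[g_j+O(\e^2)]$ for $j\le k$. Since $\V[\omega_0z-\frac12\chi(0)x^2]=-v\,\cc\eta$, the function
\begin{equation}
W=\tfrac12\chi(0)\bigl[(1+z)^2+y^2\bigr]+\omega_0r(1+z)+S(\eta)
\end{equation}
satisfies $\V W=-\F$ exactly.

The subspace $\zeta=0$ is the steady response to a constant $v$. On it, $\psi_0=v/d(0)$ and $\psi_j=0$ for $j\ge1$. Thus $\F_*$ depends on $\zeta$ only. At the multicritical point, the quadratic part $W_2=v^2/2\omega_0+S$ of $W$ obeys $\V W_2=vf-\F_*$. This follows from linear equations in which $f$ may be treated as an independent variable. The terms without $f$ exclude a cross term between $\Pi$ and $\zeta$, because $B$ is invertible. The term in $f$ at $\zeta=0$ fixes the coefficient of $\Pi^2$. Therefore
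\begin{equation}
W_2=\frac{\Pi^2}{2m}+S_0(\zeta),\qquad B\zeta\cdot\nabla S_0=-\F_*(\zeta),
\label{W2}
\end{equation}
for some quadratic form $S_0$.

\noindent\textbf{Local Lyapunov function.}
Put $u=\Pi/m_*$. Near the normal pole there is an invariant center manifold $\zeta=\bar\zeta(x,u)$, jointly in the parameters and of any prescribed finite smoothness \cite{Carr}. Write $\zeta'=\zeta-\bar\zeta$. Invariance gives
\begin{equation}
\V\zeta'=(B_*+o(1))\,\zeta'
\label{transverse}
\end{equation}
as the point approaches the pole and $\e\to0$.

Give weight $1$ to $x$, and weight $2$ to $u$ and to deviations of the parameters. By parity, the Taylor series of $\bar\zeta$ is odd in $(x,u)$. It starts at weight $3$ or more, since $\nabla\bar\zeta_*(0)=0$. By Eq.~(\ref{slowfast}), $\V$ acts on the manifold by raising the weight by at least one, with leading part
\begin{equation}
\mathcal L=u\,\partial_x-\frac{\omega_0}m\bigl(rx+\tfrac12x^3\bigr)\partial_u .
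\end{equation}
Let $\mathcal L_0$ be $\mathcal L$ at $r=0$. It conserves $E_0=\frac12mu^2+\frac18\omega_0x^4$. To measure errors we set
\begin{equation}
\tau=\e+|\zeta'|^{1/(k+2)},\qquad\sigma=E_0^{1/4}+\tau .
\end{equation}
Then $\zeta=O(\sigma^3)$, and near the pole
\begin{align}
\V x&=\mathcal Lx+O(\sigma^3),\qquad\V u=\mathcal Lu+O(\sigma^4),\notag\\
\psi_j&=\mathcal L^ju/d(0)+O(\sigma^{j+3})+(\text{linear in }\zeta'),\notag\\
W&=E_0+\tfrac12\omega_0rx^2+O(\sigma^6).
\label{expand}
\end{align}
In particular, $\F=\gamma_k(\mathcal L_0^ku)^2+O(\tau\sigma^{2k+3}+\sigma^{2k+5})$. Also $\nabla W=u\nabla\Pi+O(\sigma^3)$, so Eqs.~(\ref{noise}) and (\ref{W2}) give
\begin{equation}
\B(W)=Du^2+O(\sigma^5),\quad\D W=\frac Dm+\D_0S_0+O(\sigma).
\label{DW}
\end{equation}
Here $\D_0$ is the second-order part of $\D$ frozen at the pole, and $\D_0S_0$ is a constant.

Fix an integer $n\ge0$ and put $p=8n+2k+4$. Let $a_0$ be the average of $(\mathcal L_0^ku)^2$ over the orbit $E_0=1$. It is positive, since no derivative of a nonconstant periodic function vanishes identically. We can therefore solve
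\begin{equation}
\mathcal L_0Y=E_0^{2n}(\mathcal L_0^ku)^2-a_0E_0^{p/4}
\end{equation}
on that orbit and extend $Y$ by scaling, with weight $p-1\ge5$. The extension is $C^2$, also at the origin.

Define $\Lambda=W^{2n+1}/(2n+1)+\gamma_kY$. Equation~(\ref{expand}) shows that the terms in $(\mathcal L_0^ku)^2$ cancel in $\V\Lambda$. Moreover $\hbar\D\Lambda=O(\hbar\sigma^{8n})$ and $\hbar\le\tau\sigma^{2k+3}$. Thus
\begin{equation}
\G\Lambda=-a_0\gamma_kE_0^{p/4}+O(\tau\sigma^{p-1}+\sigma^{p+1}).
\label{lyap}
\end{equation}
The same computation with $\e=0$ and $\zeta'=0$ makes $\Lambda$ a positive, strictly decreasing function on the center manifold. The normal pole is therefore asymptotically stable under $\V_*$ \cite{Carr}.

\noindent\textbf{Global mean-field dynamics.}
The poles are the only fixed points of $\V_*$, because $y=\eta=0$ forces $x(1+z)=0$. All trajectories are bounded for $t\ge0$. We prove the following property.

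(G) \emph{Every trajectory converges to a pole. A nonconstant trajectory that converges to the inverted pole is unbounded as $t\to-\infty$.}

Assume (i). Factorize $\sum_jc_j\omega^{2j}=\omega^{2k}|e(i\omega)|^2$, with a real polynomial $e$ that has no zeros on the imaginary axis. By the reduction used for Eq.~(\ref{storage}), adding a quadratic form in $\eta$ to $W$ gives a function $\tilde W$ with $\V_*\tilde W=-(e(\V_*)\psi_k)^2$.

Suppose that $\tilde W$ is constant on a trajectory bounded for all times. Then $\psi_k$ is a bounded solution of $e(\partial_t)\psi_k=0$, so it vanishes. Hence $\psi_0$ and $v$ are constant. Since $x$ is bounded, both vanish, and the trajectory is a pole. By LaSalle's principle, each bounded half-trajectory converges to a pole. A nonconstant one cannot start at the stable normal pole. It cannot connect the inverted pole to itself either, because $\tilde W$ decreases. This proves (G).

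Assume (ii). After rescaling $\xi$ by $\sqrt{\omega_0}$, the cavity equation is fixed and exponentially stable, while the spin moves with speed $O(\omega_0)$. Fenichel's theorem \cite{Fenichel} then gives an invariant two-sphere. It contains every trajectory that is bounded for all times, and every other trajectory is asymptotic to one on it. On this sphere the normal pole attracts and the inverted pole repels. By the Poincar\'e--Bendixson theorem, it remains to exclude periodic orbits.

On such an orbit, let $\|\cdot\|$ be the root mean square. We have $|h|\le C\omega_0$ and $\|h^{(j)}\|\le C\omega_0\|x^{(j)}\|$. We use Moser's inequality for $j\ge1$,
\begin{equation*}
\|F_1^{(a)}F_2^{(j-a)}\|\le C\bigl(\|F_1\|_\infty\|F_2^{(j)}\|+\|F_2\|_\infty\|F_1^{(j)}\|\bigr),
\end{equation*}
whose constant is independent of the period by scaling. Applied to $\dot z=-h\dot x/\omega_0$, it gives $\|z^{(j)}\|\le C\|x^{(j)}\|$. Applied to $\ddot x=-\omega_0^2x+\omega_0hz$, it then gives $\|x^{(j+2)}\|\le C\omega_0^2\|x^{(j)}\|$. Finally, $\gamma(\omega)\ge\omega_0\omega^{2k}(c-C\omega^4)$ for all $\omega$. Averaging $\V_*W=-\F_*$ and expanding $x$ in a Fourier series, we obtain
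\begin{equation}
0=\sum_\omega\gamma(\omega)\omega^2|x_\omega|^2\ge\omega_0(c-C\omega_0^4)\|x^{(k+1)}\|^2 .
\end{equation}
For small $\omega_0$ this makes $x$ constant, and (G) follows.

\noindent\textbf{Concentration of the stationary state.}
We show in three steps that the weight outside any neighborhood of the normal pole is $O(\e^\infty)$, even when multiplied by a power of $|\xi|$.

\emph{Large fields.} For a function of $\ell=|\xi|^2/2$,
\begin{equation*}
\G F=F'\Bigl[O(|\xi|+\hbar)-\sum_i\kappa_i|\xi_i|^2\Bigr]+\hbar F''\sum_i\kappa_i|\xi_i|^2 .
\end{equation*}
The bracket is below $-c\ell$ for $\ell\ge\ell_0$, with a suitable $\ell_0$. Take $F'=(\ell-\ell_0)_+^p$ times a nonincreasing cutoff, and send the cutoff to infinity. For $I_p=\int(\ell-\ell_0)_+^p\,\ell\,d\mu$, this gives $I_p\le C_p\hbar I_{p-1}$. Taking the cutoff alone gives $\int\ell\,d\mu\le C$. Hence all moments over $\ell>\ell_0+1$ are $O(\e^\infty)$.

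\emph{Compact sets without poles.} Assume that every such set has weight $O(\e^{2p})$, which is true for $p=0$. The coefficients of $\G-\V_*$ are locally $O(\e^2)$. Therefore $\int\V_*F\,d\mu=O(\e^{2p+2})$ whenever $\nabla F$ has compact support away from the poles.

On the basin of the normal pole there is a smooth strict Lyapunov function $\tilde\Lambda\ge0$, vanishing only at the pole and with compact sublevel sets \cite{Wilson}. Taking $F$ to be a nondecreasing function of $\tilde\Lambda$ proves the bound $O(\e^{2p+2})$ inside this basin.

By (G), any other point that is not a pole lies in $\ell>\ell_0+1$ at some earlier time $-T$. Let $\phi\ge0$ be a small bump around it, let $T_t$ be the flow of $\V_*$, and take $F=\int_0^T\phi\circ T_t\,dt$. Then $\V_*F=\phi\circ T_T-\phi$, and $\phi\circ T_T$ is supported at large fields. So $\int\phi\,d\mu=O(\e^{2p+2})$. Induction on $p$ gives $O(\e^\infty)$.

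\emph{The inverted pole.} This step uses operators, which is allowed because all photon moments are finite. Let $\hat o=(\hat s_x,\hat s_y,\hat q_1,\hat p_1,\dots)$, and let $\mathcal M$ be the Heisenberg generator of Eq.~(\ref{model}). Then $\mathcal M\hat o=B_+\hat o$, except for an extra term $\hat h(1-\hat s_z)$ in $\mathcal M\hat s_y$. For a real symmetric matrix $\Sigma$ and $\hat\Sigma=\hat o^T\Sigma\hat o$,
\begin{align}
\mathcal M\hat\Sigma={}&\hat o^T(B_+^T\Sigma+\Sigma B_+)\hat o+\{(\Sigma\hat o)_y,\hat h(1-\hat s_z)\}\notag\\
&+\hbar\sum_i\kappa_i(\Sigma_{q_iq_i}+\Sigma_{p_ip_i}).
\end{align}
Since $B_+$ has no imaginary eigenvalue, we can choose $\Sigma$ with $B_+^T\Sigma+\Sigma B_+>0$. Now add a large multiple of $|\mathbf w\cdot o|^2$, where $\mathbf w$ is an unstable left eigenvector. This preserves the inequality. It also makes the last sum positive, because the equations for $x$ and $y$ show that $\mathbf w$ has a nonzero cavity component.

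Let $\hat P$ project onto $\hat s_z\ge1-\delta$. The first term is at least $c\sum_a\hat o_a^2$. On the range of $\hat P$, the Cauchy--Schwarz inequality bounds the expectation of the second term by $C\delta\sum_a\langle\hat o_a^2\rangle$. For small fixed $\delta$ we obtain
\begin{equation}
\hat P(\mathcal M\hat\Sigma)\hat P\ge c\hbar\hat P .
\end{equation}
Stationarity gives $\tr[\rho\,\mathcal M(\hat P\hat\Sigma\hat P)]=0$. The operator in this trace differs from $\hat P(\mathcal M\hat\Sigma)\hat P$ only by terms that start or end with $[\hat H,\hat P]$. This commutator acts only on the two $\hat J_z$ levels next to the cut.

The Husimi distribution of a $\hat J_z$ level concentrates exponentially at the corresponding $z$. By the first two steps, these two levels have population $O(\e^\infty)$. By Cauchy--Schwarz and the moment bounds, the commutator terms are also $O(\e^\infty)$. Hence $\tr\rho\hat P=O(\e^\infty)$, and the same bound holds for $\mu(z>1-\delta/2)$.

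From now on, integrals run over a small fixed neighborhood of the normal pole. Cutting off a test function at its edge changes Eq.~(\ref{stat}) by $O(\e^\infty)$.

\noindent\textbf{Moment bounds.}
Choose a quadratic norm in which $B_*$ is strictly contracting. By Eq.~(\ref{transverse}), $\G|\zeta'|^{2p}\le-c|\zeta'|^{2p}+C\hbar|\zeta'|^{2p-2}$. By induction, all moments of $Z=\zeta'/\sqrt\hbar$ are bounded, and so are those of $\tau/\e$. Integrating Eq.~(\ref{lyap}) gives
\begin{equation}
\int\sigma^pd\mu\le C\!\int(\tau\sigma^{p-1}+\sigma^{p+1})\,d\mu+O(\e^\infty).
\end{equation}
On a small enough neighborhood, the term $\sigma^{p+1}$ is absorbed on the left. H\"older's inequality then bounds the $p$th moment of $\sigma/\e$, and $p$ can be arbitrarily large.

We now put $V=u/\e^2$, which differs from the $V$ of the theorem by $O(\sigma^3/\e^2)$. The laws of $(X,V,Z)$ are tight, with all moments bounded. Let $\mu_\infty$ be a subsequential limit. It suffices to identify its $(X,V)$ marginal. Equation~(\ref{photons}) will follow, because $\xi=-A^{-1}\bb x+O(\sigma^2)$ and $|A_i^{-1}\bb_i|^2=\lambda_i^2/\Omega_i^2$, and operator ordering affects only lower powers of $\e^2/\hbar$.

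\noindent\textbf{Limiting distribution.}
Let $L=V\partial_X-m^{-1}U'\partial_V$, and let $\phi(X,V)$ be smooth with compact support. We apply Eq.~(\ref{stat}) to three kinds of test functions. The moment bounds justify all limits.

First, $\G\phi/\e\to L\phi$. Hence the limiting law of $(X,V)$ is invariant under the flow of $L$. By parity, at each regular energy it is the time average over the orbit, with equal weights for the two wells if there are two. At a critical energy it can charge only fixed points.

Second, for a polynomial $Q(Z)$ we have $\G(\phi Q)\to\phi\,(BZ\cdot\nabla+\D_0)Q$. The mixed derivative terms are $O(\sqrt\hbar/\e^2)=O(\e^k)$ and drop out. Taking $Q$ linear, and then $Q=S_0$, gives
\begin{equation}
\int\phi Z\,d\mu_\infty=0,\quad\int\phi\,[\F_*(Z)-\D_0S_0]\,d\mu_\infty=0 .
\label{fast}
\end{equation}

Third, take $F(W/\e^4)$ and write $\varphi=F'$. Then
\begin{equation}
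\int\Bigl[\varphi\Bigl(\D W-\frac\F\hbar\Bigr)+\varphi'\,\frac{\B(W)}{\e^4}\Bigr]d\mu=O(\e^\infty).
\label{balance}
\end{equation}
By Eq.~(\ref{expand}), $W/\e^4\to E$ and
\begin{equation*}
\frac\F\hbar\to\sum_{j\le k}g_j(L^jV)^2+\frac{2c_k}{d(0)}\psi_k(Z)L^kV+\F_*(Z).
\end{equation*}
By Eq.~(\ref{fast}), the middle term averages to zero and the last term cancels the constant $\D_0S_0$ in Eq.~(\ref{DW}).

Let $\nu$ be the limiting law of $E$. Put $a(E)=\overline{V^2}$ and $b(E)=\sum_jg_j\overline{(L^jV)^2}$, both set to zero at critical energies. Since $\varphi\in C_c^\infty$ is arbitrary, we have shown that, as distributions,
\begin{equation}
D\,(a\nu)'=(D/m-b)\,\nu .
\label{ode}
\end{equation}
Let $I(E)$ be the area of the region of the $(X,V)$ plane with energy below $E$. At regular energies $a=I/(mI')$. There Eq.~(\ref{ode}) gives $d\nu=\varrho\,I'dE$ with $\varrho'/\varrho=-b/(Da)$, which is Eq.~(\ref{Phi}).

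The ratio $b/a$ is locally bounded, so $\varrho$ is locally bounded too. At a critical energy, Eq.~(\ref{ode}) says that $a\nu=\varrho I/m$ jumps by the weight of that energy divided by $m$. At the minimum, $I$ vanishes, so there is no jump and no atom. For $R<0$ we must still exclude an atom at the saddle $X=V=0$. Once this is done, $\varrho$ is continuous and the theorem is proved.

\noindent\textbf{No weight at the saddle.}
Let $L_\e=L+O(\e)$ be the restriction of $\V/\e$ to the center manifold. Write its local stable manifold as $w=0$, where $w$ is $V$ minus a function of $X$. Near the origin, $L_\e w=\beta w$ with a function $\beta\ge\beta_0>0$. Put $\alpha^2=2D\e^{2k-1}/(m^2\beta_0)$ and $t=w/\alpha$. Let $\Theta\ge0$ be a cutoff at radius $\delta$ in the $(X,V)$ plane. Then
\begin{align}
\frac1\e\G\bigl[\tfrac12\Theta\ln(w^2+\alpha^2)\bigr]={}&\Theta\Bigl[\frac{\beta t^2}{1+t^2}+\frac{\beta_0(1-t^2)}{2(1+t^2)^2}\Bigr]\notag\\
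&+\tfrac12\ln(w^2+\alpha^2)\,L_\e\Theta
\end{align}
up to terms that vanish in $L^1(\mu)$. These come from the transverse variables, which contribute $O(\e^k|Z|/\alpha)=O(\e^{1/2}|Z|)$, and from the subleading parts of $\D$. The large bracket is at least $\beta_0/4$. Also, $L_\e\Theta$ is bounded uniformly in $\delta$ and supported on an annulus $\mathcal A$ of size $\delta$. Hence
\begin{equation}
\int\Theta\,d\mu\le C\int_{\mathcal A}|\ln(w^2+\alpha^2)|\,d\mu+o(1).
\label{saddle}
\end{equation}

To pass to the limit, use Eq.~(\ref{balance}) with $0\le\varphi'\le1$, $\varphi'=1$ on $[-\epsilon,\epsilon]$ and $|\varphi|\le2\epsilon$. With Eq.~(\ref{DW}), this bounds the integral of $V^2$ over $|W|\le\epsilon\,\e^4$ by $C(\epsilon+\e)$. On $\mathcal A$, small $|w|$ implies $|V|\ge c\delta$ and $|E|\le C(|w|+\e)$. Also $|W/\e^4-E|\le C\e$, except on the set $\sigma>\e^{5/6}$, whose weight is $O(\e^\infty)$. Therefore
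\begin{equation}
\mu(\mathcal A\cap\{|w|\le\epsilon\})\le C_\delta(\epsilon+\e).
\end{equation}
Since $|\ln\alpha|=O(|\ln\e|)$, the logarithm in Eq.~(\ref{saddle}) is uniformly integrable. The limit law has a bounded density away from the origin. The right side of Eq.~(\ref{saddle}) is therefore $O(\delta^2|\ln\delta|)$ in the limit. Letting $\delta\to0$ excludes the atom.

\noindent\textbf{Evaluation of the scaling function.}
At $R=0$, write $X=X_mt$ with $X_m^4=8E/\omega_0$. Time averages have the weight $dt/\sqrt{1-t^4}$, which gives
\begin{equation*}
\overline{t^2}=\vartheta,\quad\overline{t^4}=\tfrac13,\quad\overline{t^6}=\tfrac35\vartheta,\quad\overline{t^8}=\tfrac5{21}.
\end{equation*}
The equation of motion then yields
\begin{equation}
\frac{\overline{\ddot X^2}}{\overline{\dot X^2}}=\frac{9\vartheta\omega_0X_m^2}{10m},\qquad\frac{\overline{(X^{(3)})^2}}{\overline{\dot X^2}}=\frac{18\omega_0E}{7m^2}.
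\end{equation}
For general $k$ the ratio scales as $E^{k/2}$. Since $I'\propto E^{-1/4}$, integration over $E$ gives Eqs.~(\ref{amplitude}) and (\ref{g2}).

For $k=1$ and any $R$, integration by parts along the orbit gives $D\Phi'=g_0+\gamma_1\langle U''\rangle_E/m$. Here $\langle\cdot\rangle_E$ is the area average over energies below $E$, and $\langle U''\rangle_E>0$. For $R>0$, this average exceeds $\omega_0R$ for all $E>0$, tends to it as $E\to0$, and diverges as $E\to\infty$. This gives the continuous onset in the main text.

For $R<0$, the wells lie at $\pm X_0$ with $X_0^2=2|R|$. Within the right well, the area average of $U'\propto X(X^2-X_0^2)$ vanishes, so
\begin{equation*}
X_0\langle X^2-X_0^2\rangle_E=-\langle(X-X_0)^2(X+X_0)\rangle_E<0 .
\end{equation*}
Below the separatrix, $\langle U''\rangle_E$ is thus smaller than its value $2\omega_0|R|$ at the bottom $E_-$ of the well. The bottom minimizes $\Phi$ if and only if
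\begin{equation}
g_0\ge-\frac{\gamma_1}m\,\min_{E>E_-}\frac1{E-E_-}\int_{E_-}^E\langle U''\rangle_{E'}\,dE' .
\label{area}
\end{equation}
The minimum is positive, is smaller than $2\omega_0|R|$, and is attained at a finite distance from $E_-$. The minimizer of $\Phi$ therefore jumps to an oscillating orbit before the linear instability at $g_0=-2\gamma_1\omega_0|R|/m$.

\end{document}
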